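# NEAREST NEIGHBORS, ATTRACTOR DIMENSION AND A CRITERION OF SMOOTH GENERALIZED SYNCHRONIZATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** In generalized synchronization, the nearest neighbors of a drive state may fail to be linearly related to their images in the response. We determine when this happens. The drive may have any hyperbolic measure with local product structure, such as an SRB measure. The response may be nonlinear and infinite-dimensional, provided its conditional Lyapunov exponents avoid the band of negative drive exponents. We prove that the linear relation holds at almost every point if the response does not raise the dimension of the attractor, and fails at almost every point, by a power law, if it does. Neither genericity nor uniform hyperbolicity is assumed. For three-dimensional flows and planar maps the power is exactly a ratio of Lyapunov exponents. Explicit examples show that the criterion can fail inside the band and for mutual coupling.

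---

Synchronization is a basic form of collective behavior of chaotic oscillators [1]. In generalized synchronization (GS), the state $\mathbf y$ of a response system is determined by the drive, $\mathbf y=\varphi(\mathbf x)$ [2]. If $\varphi$ is smooth, the deviations of nearest neighbors from a reference point obey, to first order,

$$\delta\mathbf y=\mathbf A\,\delta\mathbf x. \tag{1}$$

Koronovskii, Moskalenko and Hramov [3] found numerically that Eq. (1) fails in the GS regime, and that it is restored for neighbors whose prehistories stay in a common phase tube. They concluded that, outside lag and complete synchronization, the response is a functional of the prehistory of the drive. For an invertible drive the prehistory is itself determined by the present state. The question raised in Ref. [3] is therefore one of regularity: for which systems does Eq. (1) hold?

Several partial answers are known. Pyragas [4] proposed to distinguish smooth (strong) from nonsmooth (weak) GS by comparing the dimensions of the joint and drive attractors. Smoothness is guaranteed when the response contracts faster than the drive, and Hölder estimates hold otherwise [5,6], but this condition is not necessary. An alternative between smooth and rough graphs has been proved over uniformly hyperbolic drives [7–9]. The closest result is that of Díaz, Gelfert, Gröger and Jäger [9], who also compute the box dimension of the graph. They consider hyperbolic surface maps and scalar responses with pointwise inequalities between the contraction rates. Related results concern typical couplings of baker's maps [10] and partially hyperbolic systems [11].

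In this Report we prove the dimension criterion for each individual system in a much wider class, and we show that it decides exactly whether Eq. (1) holds at typical points. We also show where the criterion stops being true.

Consider the system

$$x_{n+1}=f(x_n),\qquad y_{n+1}=g(x_n,y_n),$$

where $x\in\mathbb R^m$ and $y$ belongs to a separable Banach space $Y$, for instance $\mathbb R^d$. We make three assumptions.

**(A1)** The map $f$ is a $C^2$ diffeomorphism near the compact support of an ergodic probability measure $\mu$. Its Lyapunov exponents take both signs, and none vanishes. We also allow $f$ to be the time-$T$ map of a $C^2$ flow preserving $\mu$, with one zero exponent along the flow. The smallest and largest moduli of the negative exponents are denoted by $\chi_-$ and $\chi_+$.

**(A2)** The measure $\mu$ has local product structure, in the following sense. For close points $x,x'$ of a compact Pesin set there are points $z\in W^s_{\rm loc}(x)$ and $z'\in W^u_{\rm loc}(x')$, which coincide for a map and lie on one trajectory, a time $t$ apart, for a flow. They satisfy $|z-x|+|z'-x'|+|t|\le C|x-x'|$ [12]. We require that, for $\mu\times\mu$-almost every such pair, $z$ and $z'$ avoid any prescribed $\mu$-null set.

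**(A3)** The GS regime is present. That is, a measurable $\varphi$ satisfies $\varphi(fx)=g(x,\varphi(x))$ almost everywhere, its graph has compact closure, and $g$ is $C^2$ near this closure. The operators $M(x)=D_yg(x,\varphi(x))$ are compact and injective, and their Lyapunov exponents $-\rho_1>-\rho_2>\dots$ are negative. We call the $\rho_i$ the *conditional rates*. For flows, the graph is invariant under a continuous joint semiflow.

Every SRB measure satisfying (A1) satisfies (A2). Its conditional measures on unstable leaves (weak unstable leaves for flows) are equivalent to the leaf volume [13], so a null set has zero volume in the leaf of almost every $x'$. Stable holonomy is absolutely continuous [12], so for such $x'$ the distributions of $z$ and $z'$ are absolutely continuous in their leaves. Thus the Lorenz attractor and the Hénon attractors with an SRB measure are admissible drives [14].

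Let $\nu$ be the image of $\mu$ on the graph of $\varphi$. The dimension $D$ of a measure is the infimum of the Hausdorff dimensions of its sets of full measure. Clearly $D(\nu)\ge D(\mu)$.

The *neighbors* of $x$ are the points $x'$ of the ball $B(x,\varepsilon)$, with $\delta x=x'-x$ and $\delta y=\varphi(x')-\varphi(x)$. Fractions of neighbors are measured by $\mu$, as they would be along a long trajectory. We say that *the linear test is passed at $x$* if there is a linear map $A$ such that, for every $\sigma>0$, the fraction of neighbors with $|\delta y-A\,\delta x|\le\sigma|\delta x|$ tends to one as $\varepsilon\to0$.

**Theorem 1.** *Suppose that no conditional rate lies in $[\chi_-,\chi_+]$. The following statements are equivalent:*

1. *$D(\nu)=D(\mu)$;*
2. *the linear test is passed on a set of positive measure;*
3. *the linear test is passed almost everywhere;*
4. *outside sets of arbitrarily small measure, $\varphi$ coincides with $C^1$ maps $\mathbb R^m\to Y$.*

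*If they fail, there is a conditional rate $\rho_*<\chi_-$ such that, at almost every $x$, the fraction of neighbors with*

$$\varepsilon^{\alpha_2}\le|\delta y|\le\varepsilon^{\alpha_1} \tag{2}$$

*tends to one, for all $\alpha_1<\rho_*/\chi_+$ and $\alpha_2>\rho_*/\chi_-$.*

In the latter case the relative error $|\delta y-A\delta x|/|\delta y|$, of the kind examined in Ref. [3], tends to one in probability for every fixed $A$.

**Theorem 2.** *Suppose that $\chi_-=\chi_+=\chi$, as for three-dimensional flows and planar maps, and let the conditional rates be arbitrary. If $D(\nu)=D(\mu)$, then at almost every $x$ the fraction of neighbors with $|\delta y|\le\varepsilon^\alpha$ tends to one for every $\alpha<1$. If $D(\nu)>D(\mu)$, then (2) holds with a conditional rate $\rho_*<\chi$, that is, $|\delta y|=\varepsilon^{\rho_*/\chi+o(1)}$.*

The idea of the proof is to follow two drive states on one stable manifold. Their images in the response converge at an almost surely constant rate $\rho_*$. If this rate is slower than that of the drive, the images spread out on a positive fraction of all scales, and the dimension rises. Otherwise the slow modes of the response carry no independent information, and $\varphi$ is differentiable.

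We start with the standard estimates. Fix $a>0$ such that $2a$ is smaller than $\rho_1$, $\chi_-$ and the positive drive exponents. The multiplicative ergodic theorem [15] splits $Y$ into finitely many finite-dimensional invariant spaces $E_i(x)$, with $\rho_i\le3\chi_+$, and a forward invariant remainder.

For every small $\delta<a/20$ there are a measurable function $\ell\ge1$, with $\ell(f^{\pm1}x)\le e^\delta\ell(x)$, and Lyapunov norms $|v|\le|v|_x\le\ell(x)|v|$ [15]. The norm of a vector is the maximum of the norms of its components. In these norms $M(x)$ multiplies lengths in $E_i$ by a factor between $e^{-\rho_i-\delta}$ and $e^{-\rho_i+\delta}$, and in the remainder by at most $e^{-3\chi_+}$.

For a reference orbit $x_j=f^jx$ and a second orbit $x'_j$, put

$$u_j=x'_j-x_j,\qquad v_j=\varphi(x'_j)-\varphi(x_j).$$

The subscript $j$ on $\ell$, $M$, $A$ and the norm refers to $x_j$. By Pesin theory [12], $\ell$ can be chosen so that, for $j\ge0$,

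$$|u_j|\le\ell_0e^{-(\chi_--\delta)j}|u_0|\quad\text{if }x'\in W^s_{\rm loc}(x), \tag{3}$$

$$|u_{-j}|\le\ell_0e^{-aj}|u_0|\quad\text{if }x'\in W^u_{\rm loc}(x), \tag{4}$$

$$|u_{-j}|\le\ell_0e^{(\chi_++\delta)j}|u_0|. \tag{5}$$

Estimate (5) holds for any $x'$ in the support of $\mu$, as long as its right side stays below $1/\ell_{-j}$.

When no conditional rate lies in $[\chi_-,\chi_+]$, the candidate for the matrix in Eq. (1) is explicit. Let $\Pi$ be the spectral projection of $Y$ onto the spaces with $\rho_i<\chi_-$, and let $Q$ be the Oseledets projection onto the stable space of the drive. Put $\Gamma(x)=D_xg(x,\varphi(x))$, $\Gamma''(x)=\Pi(fx)\Gamma(x)Q(x)$ and $\Gamma'=\Gamma-\Gamma''$. With $M^k$ denoting products along the orbit, define

$$A(x)=\sum_{k\ge1}M^{k-1}(x_{1-k})\Gamma'(x_{-k})Df^{-k}(x)-\sum_{k\ge0}M^{-k-1}(x_{k+1})\Gamma''(x_k)Df^k(x).$$

In the first series, $\Gamma'=(1-\Pi)\Gamma+\Pi\Gamma(1-Q)$. The first part is damped at a rate above $\chi_+$, and the second acts on directions that do not expand exponentially backward. In the second series, $M^{-k}$ grows at a rate below $\chi_-$. Both series therefore converge geometrically, with a bound given by a fixed power of $\ell$. Since $\delta$ is arbitrary, we may enlarge $\ell$ and assume $\|A\|\le\ell$. Shifting the summation index gives

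$$A(fx)Df(x)=M(x)A(x)+\Gamma(x).$$

Put $e_j=v_j-A_ju_j$. Statements about $e_j$ are made only when $A$ is defined. By Taylor's formula,

$$\begin{aligned}
|v_{j+1}-M_jv_j|_{j+1}&\le c_0\ell_j\big(|u_j|+|v_j|_j^2\big),\\
|e_{j+1}-M_je_j|_{j+1}&\le c_0\ell_j\big(\ell_j^2|u_j|^2+|e_j|_j^2\big),
\end{aligned}\tag{6}$$

where $c_0$ depends only on the system. Let $C_\delta=e^{2\chi_+}/(1-e^{-\delta})$, and fix $\kappa>0$ with $\kappa C_\delta\le1/2$ and $e^{-2a+\delta}+\kappa\le e^{-a}$. We call a pair of orbits *trapped* at time $j$ if

$$\ell_j^3|u_j|\le\gamma^2,\qquad \ell_j|v_j|_j\le\gamma. \tag{7}$$

**Lemma 1.** *Let $\gamma$ be small enough. If the first inequality in (7) holds for $i\le j\le J$ and the second holds at $j=i$, the pair is trapped on $[i,J]$. There the sequences $\zeta_j=v_j$ and $\zeta_j=e_j$ satisfy*

$$|\zeta_{j+1}-M_j\zeta_j|_{j+1}\le\kappa|\zeta_j|_j+h_j, \tag{8}$$

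*with $h_j=c_0\ell_j|u_j|$ and $h_j=c_0\ell_j^3|u_j|^2$, respectively. In particular,*

$$|\zeta_{j+1}|_{j+1}\le e^{-a}|\zeta_j|_j+h_j. \tag{9}$$

*Proof.* At a trapped time we have $\ell_j|e_j|_j\le2\gamma$. Hence (6) gives (8) and (9) if $2c_0\gamma\le\kappa$. Then $\ell_{j+1}|v_{j+1}|_{j+1}\le e^\delta(e^{-a}\gamma+c_0\gamma^2)\le\gamma$ for small $\gamma$, and induction completes the proof. ∎

The next lemma is the usual Lyapunov–Perron estimate.

**Lemma 2.** *Let the interval $[s_1,s_2]$, with $s_2\le2\chi_+$, be at distance at least $2\delta$ from the conditional rates. Let $q_j>0$ satisfy $e^{-s_2}\le q_{j+1}/q_j\le e^{-s_1}$. If (8) holds for $i\le j<J$, then*

$$\max_{i\le j\le J}\frac{|\zeta_j|_j}{q_j}\le2\frac{|\zeta_i|_i}{q_i}+2\frac{|\zeta_J|_J}{q_J}+2C_\delta\max_{i\le j<J}\frac{h_j}{q_j}.$$

*Proof.* Solve the recursion backward from $J$ for the components with rates below $s_1$, and forward from $i$ for the others. Relative to the weights, each step gains a factor $e^{-\delta}$. The left side $\Lambda$ therefore obeys

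$$\Lambda\le|\zeta_i|_i/q_i+|\zeta_J|_J/q_J+C_\delta\big(\kappa\Lambda+\max h_j/q_j\big).$$

Now use $\kappa C_\delta\le1/2$. ∎

Below, auxiliary rates are chosen first and $\delta$ afterwards. We then take a compact subset $K$ of a Pesin set, with $\mu(K)>0.999$ and as close to one as desired, on which $\ell$ is bounded and $\varphi$ and $A$ are continuous. Two consequences are used repeatedly. First, two typical orbits visit $K$ simultaneously at arbitrarily large positive and negative times. Second, at such a time the second inequality in (7) holds whenever $|u_j|$ is small enough.

To define $\rho_*$, take a measurable partition $\eta$ subordinate to the stable manifolds [13]. Its atom $\eta(x)$ is a bounded subset of $W^s(x)$ containing a neighborhood of $x$ in this leaf. The partitions $\eta_n=f^n\eta$ increase to the partition into points. Their conditional measures are denoted by $\mu_{\eta_n(x)}$.

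By recurrence, on a set of full measure any two points of one stable manifold eventually fall into a common atom of $\eta$. Moreover, for almost every $x$ and all large $n$, the diameter in the leaf satisfies

$$\operatorname{diam}\eta_n(x)\le e^{-(\chi_--\delta)n}. \tag{10}$$

Indeed, $\operatorname{diam}f^n\eta(w)\le C(w)e^{-(\chi_--\delta/2)n}$, and the backward orbit of $x$ returns, with gaps $o(n)$, to a set on which $C(w)$ is bounded.

Put

$$R(x,x')=\liminf_{j\to\infty}\Big(-\frac1j\ln|v_j|\Big).$$

The following zero–one law uses a martingale argument familiar from the theory of transverse entropy [13,16].

**Lemma 3.** *There is $\rho_*\in(0,\infty]$ such that $R(x,x')=\rho_*$ for almost every $x$ and $\mu_{\eta(x)}$-almost every $x'$. There is an invariant set $\Omega$ of full measure such that $R\ge\rho_*$ for any two of its points on one stable manifold. If $\rho_*<\chi_-$, then $\rho_*$ is a conditional rate.*

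*Proof.* For rational $c$, the relation $R>c$ is an invariant equivalence relation. Let $p(x)$ be the $\mu_{\eta(x)}$-measure of the class of $x$. Its $\mu_{\eta_n(x)}$-measure then equals $p(f^{-n}x)$.

An atom contains at most countably many classes of positive measure. Martingale convergence therefore gives $p(f^{-n}x)\to1$ for almost every $x$ with $p(x)>0$. By the ergodic theorem, either $p=0$ or $p=1$ almost everywhere.

Let $\rho_*$ be the supremum of the $c$ for which $p=1$. It is nonnegative because $\varphi$ is bounded, and the first assertion follows. Two classes of full measure in one atom coincide, which gives the second assertion.

Suppose that $\rho_*<\chi_-$ is not a conditional rate. Choose $s_1<\rho_*<s_2<\chi_-$ with no rate in $[s_1,s_2]$. Take $\delta$ as in Lemma 2, with $s_1+\delta<\rho_*$ and $s_2+2\delta<\chi_-$. By (3) and Lemma 1, a typical pair in one atom is trapped forever after a late common visit to $K$.

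Apply Lemma 2 with $q_j=e^{-s_2j}$ up to a time $n$, and with $q_{j+1}=e^{-s_1}q_j$ afterwards. The term at $J$ vanishes as $J\to\infty$, and $h_j/q_j$ is bounded independently of $n$. Thus $|v_n|\le Ce^{-s_2n}$ for all large $n$, which contradicts $R=\rho_*$. In particular, $\rho_*>0$. ∎

We next show that slow convergence prevents the images of neighbors from staying together.

**Lemma 4.** *Let $\rho_*<\chi_-$ and $\alpha>\rho_*/\chi_-$. There are $c>0$ and increasing sets $H_N$ with $\mu(H_N)\to1$ such that, for each $N$, all small $\varepsilon$ and all $x$,*

$$\mu\{x'\in H_N\cap B(x,\varepsilon):|\delta y|\le\varepsilon^\alpha\}\le\varepsilon^c\,\mu(B(x,2\varepsilon)). \tag{11}$$

*Proof.* Choose $s\in(\rho_*,\chi_-)$, not a conditional rate, with $s<\alpha\chi_-$. Take $\delta$ and $\theta>0$ so small that Lemma 2 applies with $s_1=s_2=s$, and

$$s+2\delta<\chi_-,\qquad (s+\delta)(1+\theta)<\alpha(\chi_--\delta). \tag{12}$$

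By Egorov's theorem we may assume that $\operatorname{diam}\eta_n\to0$ uniformly on $K$. Replace $\eta$ by a sufficiently fine $\eta_n$. Then any two points $w,w'\in K$ in one atom satisfy (3) and are trapped for all $j\ge0$. For such a pair, Lemma 2 with $q_j=e^{-sj}$ gives a constant $C_0$, independent of the pair and of $k$, such that

$$|v_k|\le e^{-(s+\delta)k}\quad\Longrightarrow\quad|v_j|\le C_0e^{-sj}\quad(0\le j\le k). \tag{13}$$

Define

$$Z(w)=\{w''\in\eta(w):|\varphi(f^jw'')-\varphi(f^jw)|\le2C_0e^{-sj}\text{ for }0\le j\le L_0\}.$$

Since $R=\rho_*<s$ almost surely, we can fix $L_0$ so that the mean of $\mu_{\eta(w)}(Z(w))$ is below $0.001$. By Markov's inequality, the set

$$K'=\{w\in K:\mu_{\eta(w)}(Z(w)\cup K^c)\le1/16\}$$

has measure greater than $3/4$. By uniform continuity, we can also fix $L$ so that any $w',w''\in K$ in one atom of $\eta_L$ satisfy

$$|\varphi(f^jw'')-\varphi(f^jw')|\le C_0e^{-sj}\quad(0\le j\le L_0). \tag{14}$$

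Now put $n=\lceil\ln(1/\varepsilon)/(\chi_--\delta)\rceil$, $b=\lfloor\theta n/L\rfloor$ and

$$S=\{x':|\varphi(x')-\varphi(x)|\le\varepsilon^\alpha\}.$$

For small $\varepsilon$ and $n\le k<n+bL$, (12) shows that $\varphi$ oscillates on $S$ by at most $e^{-(s+\delta)k}$. Call an atom of $\eta_{k+L}$ *marked at level $k$* if it meets $S\cap f^kK'$.

Within any atom $\mathcal C$ of $\eta_k$, the marked atoms have total conditional measure at most $1/16$. To see this, fix $w\in K'\cap f^{-k}(S\cap\mathcal C)$; if there is no such point, nothing is marked. Every other point $w'$ of this set satisfies (13) relative to $w$. By (14), the whole atom $\eta_L(w')$ lies in $Z(w)\cup K^c$, which proves the claim.

Let $H_N$ consist of the points $x'$ such that, for all $n\ge N$, (10) holds and $f^{-k}x'\in K'$ for at least three quarters of the $k\in[n,n+bL)$. By the ergodic theorem, $\mu(H_N)\to1$.

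A point of $S\cap H_N$ is marked at no fewer than $b/2$ of the $b$ levels in some residue class modulo $L$. Condition successively on the partitions at these levels, and sum over the residues and the subsets of levels. In each atom of $\eta_n$, the conditional measure of $S\cap H_N$ is then at most

$$L\,2^b\,16^{-b/2}=L\,2^{-b}\le\varepsilon^c,\qquad c=\frac{\theta\ln2}{2L\chi_-}.$$

By (10), the atoms meeting $H_N\cap B(x,\varepsilon)$ lie in $B(x,2\varepsilon)$. Integration over these atoms gives (11). ∎

The estimates in the opposite direction use the product structure.

**Lemma 5.** *Each of the following holds on compact sets $G$ of measure arbitrarily close to one.*

*(a) For any given $0<\alpha<\min(\rho_*,\chi_-)/\chi_+$, the map $\varphi|_G$ is Hölder with exponent $\alpha$.*

*(b) If $\rho_*\ge\chi_-$ and no conditional rate lies in $[\chi_-,\chi_+]$, then $A$ is continuous on $G$ and, uniformly on $G$,*

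$$\varphi(x')-\varphi(x)-A(x)(x'-x)=o(|x'-x|).$$

*Proof.* Let $\theta<1/2$ be small. Choose a compact set $G\subset K\cap\Omega$ of typical points, with measure close to $\mu(K)$, and with the following property. For all large $n$, uniformly in $x\in G$, we have $f^{-k}x\in K$ for more than half of the $k\in[(1-\theta)n,n]$.

Take $x,x'\in G$ at a small distance $r$. By (A2), for almost every such pair the points $z,z'$ belong to $\Omega$ and visit $K$ with the typical frequency. The constants $C$ below do not depend on the pair.

Consider first the pair $(x',z')$, with reference orbit that of $x'$. By (4), $\ell_j^3|u_j|\le Cr$ for $j\le0$. There are common visits to $K$ arbitrarily far in the past, so the pair is trapped for all $j\le0$. Summing (9) gives $|v_j|\le Cr$. For a flow, $z$ and $z'$ differ by a time shift of at most $Cr$, and the joint semiflow is uniformly continuous on the closure of the graph. In both cases, uniformly as $r\to0$,

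$$\sup_{j\le0}|f^jz-f^jx'|\le Cr,\qquad\sup_{j\le0}|\varphi(f^jz)-\varphi(f^jx')|\to0. \tag{15}$$

Next consider the pair $(x',z)$. Put $n'=\lceil(4/a)\ln(1/r)\rceil$, and choose $k'\in[n'/2,n']$ with $f^{-k'}x'\in K$. On $[-k',0]$ we have $\ell_j^3|u_j|\le Cr^{1-12\delta/a}$. Together with (15), this shows that the pair is trapped there. Since $e^{-ak'}\le r^2$, summing (9) gives

$$|\varphi(z)-\varphi(x')|\le Cr,\qquad|\varphi(z)-\varphi(x')-A(x')(z-x')|\le Cr^2. \tag{16}$$

Finally consider the pair $(x,z)$, with reference orbit that of $x$. Put $n=\lfloor\ln(1/r)/(\chi_++5\delta)\rfloor$. There is $k\in[(1-\theta)n,n]$ for which both $f^{-k}x$ and $f^{-k}x'$ lie in $K$.

By (5), the orbits of both $x'$ and $z$ satisfy $\ell_j^3|u_j|\le Ce^{-\delta n}$ for $-n\le j\le0$. Continuity on $K$ and (15) show that $\varphi(f^{-k}z)-\varphi(f^{-k}x)$ is small. By (3) and Lemma 1, the pair $(x,z)$ is trapped on $[-k,\infty)$. Also, $R(x,z)\ge\rho_*$ by Lemma 3.

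For (a), choose $s$, not a conditional rate, with $\alpha\chi_+<s<\min(\rho_*,\chi_-)$. Apply Lemma 2 to $v_j$ with $q_j=e^{-sj}$, and let $J\to\infty$. For small $\delta$ the term at $J$ vanishes. The forcing obeys

$$\frac{h_j}{q_j}\le Cr\quad(j\ge0),\qquad\frac{h_j}{q_j}\le Cre^{(\chi_++2\delta-s)|j|}\quad(-k\le j\le0).$$

These bounds and the term at $-k$ are all at most $Ce^{-sk}$. Hence

$$|\varphi(z)-\varphi(x)|\le Ce^{-sk}\le Cr^{s(1-\theta)/(\chi_++5\delta)}\le Cr^\alpha$$

for small $\delta$ and $\theta$. Together with (16), this gives (a).

For (b), choose $s_1<\chi_-$ and $\chi_+<s_2<2\chi_+$ with no conditional rate in $[s_1,s_2]$. Require $s_1+5\delta<\chi_-$ and $s_2(1-\theta)>\chi_++5\delta$. Apply Lemma 2 to $e_j$, with $q_j=e^{-s_2j}$ for $j\le0$ and $q_j=e^{-s_1j}$ for $j\ge0$. The term at $J$ vanishes as $J\to\infty$, because $R(x,z)\ge\chi_-$. Now

$$\frac{h_j}{q_j}\le Cr^2\quad(j\ge0),\qquad\frac{h_j}{q_j}\le Cr^2e^{(2\chi_++5\delta-s_2)|j|}\quad(-k\le j\le0).$$

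These bounds and the term at $-k$ are at most $Ce^{-s_2k}=o(r)$. Thus $\varphi(z)-\varphi(x)-A(x)(z-x)=o(r)$. Subtracting the second expression in (16), we obtain

$$\varphi(x')-\varphi(x)-A(x)(x'-x)=\big(A(x)-A(x')\big)(z-x')+o(r)=o(r).$$

The estimates were obtained for almost every close pair. By continuity they hold for all close pairs in the support of $\mu|_G$, which we take as the new $G$. ∎

*Proof of Theorems 1 and 2.* We use two facts valid for any finite Borel measure on $\mathbb R^m$. Almost every point of a measurable set is a density point of it. Also, at almost every $x$,

$$\mu(B(x,2\varepsilon))\le C(x)\ln^2(1/\varepsilon)\,\mu(B(x,\varepsilon)) \tag{17}$$

for small $\varepsilon$ (cf. [17]). Indeed, a covering argument gives $\mu\{x:\mu(B(x,4r))>j^2\mu(B(x,r))\}\le C_m/j^2$, and the Borel–Cantelli lemma applies along $r=2^{-j}$.

Suppose that $\rho_*<\chi_-$. At density points of $H_N$, estimates (11) and (17) give the lower bound in (2). Lemma 5(a) gives the upper bound. Since $\alpha_2$ can be taken below one, the linear test fails almost everywhere.

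Now take $\alpha<1$ in Lemma 4, and let $D'<D(\mu)$. The lower pointwise dimension of $\mu$ exceeds $D'$ on a subset of positive measure of some $H_N$. Over this subset, by (11), the restriction of $\nu$ to the graph over $H_N$ has lower pointwise dimension at least $D'+c$. The mass distribution principle gives $D(\nu)\ge D(\mu)+c$. So statements 1–3 of Theorem 1 fail. Statement 4 fails too, since it implies statement 3 by the density theorem.

Suppose that $\rho_*\ge\chi_-$. Under the hypothesis of Theorem 1, Lemma 5(b) and Whitney's extension theorem [18] give statement 4, and hence statements 2 and 3. Moreover, $\varphi$ is Lipschitz on countably many sets exhausting $\mu$, so $D(\nu)=D(\mu)$.

Under the hypothesis of Theorem 2, Lemma 5(a) applies to every $\alpha<1$. It gives the asserted bound for the neighbors, and also $D(\nu)\le D(\mu)/\alpha$. Hence $D(\nu)=D(\mu)$. ∎

To illustrate these results, take independent symbols $\omega_k\in\{0,1,2\}$, $k\in\mathbb Z$, with equal probabilities. We say that $\omega_{-k-1}$ is the symbol at *depth* $k$. Put

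$$\xi=\sum_{k\ge0}9^{-k}\omega_k,\qquad V=\sum_{k\ge0}9^{-k}\omega_{-k-1}.$$

The shift acts as the affine horseshoe

$$\xi\mapsto9(\xi-\omega_0),\qquad V\mapsto V/9+\omega_0, \tag{18}$$

where $\omega_0$ is a locally constant function of $\xi$. Assumption (A2) holds because $z$ takes its future from $x$ and its past from $x'$.

The response $y\mapsto y/5+\omega_0$ has $\rho_*=\ln5$, so $|\delta y|=\varepsilon^{\ln5/\ln9+o(1)}$ and the dimension rises. On the other hand, for any smooth $\psi$ the response $y\mapsto\psi(fx)+(y-\psi(x))/5$ has $\varphi=\psi$. The two systems have the same Lyapunov spectrum. Thus the exponents alone cannot decide whether Eq. (1) holds, and its validity is not confined to lag or complete synchronization.

The restriction on the conditional rates in Theorem 1 is essential.

**Theorem 3.** *There are systems satisfying (A1)–(A3), with a scalar linear response, for which $D(\nu)=D(\mu)$ and the linear test fails almost everywhere. This occurs both with $\chi_-=\rho_1=\chi_+$ and with $\chi_-<\rho_1<\chi_+$.*

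*Proof.* For the first case, drive $y\mapsto y/9+V$ by (18). Then $\varphi=\sum_{k\ge1}k\,9^{1-k}\omega_{-k-1}$. If two pasts first differ at depth $k\ge1$, then $|\delta V|\asymp9^{-k}$ and $|\delta y|\asymp k\,9^{-k}$. So $\varphi$ is Hölder with every exponent below one, and the dimensions agree. However, a fraction of neighbors bounded away from zero has $|\delta y|\asymp\varepsilon\ln(1/\varepsilon)$, so the test fails.

For the second case, let $L_1=1$, $L_{i+1}=100^{L_i}$ and $\beta=\sum_i3^{-L_i}$. Put $d(0)=0$, $d(1)=1$, $d(2)=\beta$. Add to (18) a third drive coordinate and a response:

$$U\mapsto U/3+d(\omega_0),\qquad y\mapsto y/5+\omega_0.$$

Here $\chi_-=\ln3$, $\rho_1=\ln5$ and $\chi_+=\ln9$.

We first compute the dimensions. By Hochman's theorem [19, Theorem 1.1], the distribution of $U=\sum_k3^{-k}d(\omega_{-k-1})$ has dimension one unless the minimal distance $\Delta_n$ between the partial sums of distinct words of length $n$ decays superexponentially. These distances have the form $3^{1-n}|P+P'\beta|$, with integers $|P|,|P'|<3^n/2$ that are not both zero.

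For $n=L_i$, the partial sum $\beta_i=\sum_{l\le i}3^{-L_l}$ has exact denominator $3^n$, and $0<\beta-\beta_i<2\cdot3^{-L_{i+1}}$. Hence $|P+P'\beta|\ge3^{-n}/2$ and $\Delta_n\ge9^{-n}$. So $U$ has dimension one. Since $\xi$ is independent of $U$ and has dimension $1/2$, we get $D(\mu)\ge3/2$.

Fixing $n$ future and $2n$ past symbols covers the graph by $3^{3n}$ sets of diameter $O(9^{-n})$. Therefore $D(\nu)=D(\mu)=3/2$.

We now examine the test at the scales $\varepsilon=9^{-n}$, with $n=L_{i+1}/2$. Consider two words of length $L_i+1$, with positions counted from zero. The first is $W=(2,0,\dots,0)$. The second, $W'$, has ones at positions $L_1,\dots,L_i$ and zeros elsewhere. Replacing $W$ by $W'$ at depth $k$ changes $U$ by only $3^{-k}(\beta-\beta_i)<2\cdot3^{-k}\varepsilon$.

Divide the depths from $n+2$ to $1.2n$ into consecutive blocks of length $L_i+1$. For large $i$, the expected number of blocks equal to $W$ exceeds $2\sqrt n$. By Chebyshev's inequality and the Borel–Cantelli lemma, almost every $x$ has at least $\sqrt n$ such blocks for all large $i$.

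Let $S$ be the set of neighbors with $|\delta y|\le\varepsilon^{0.9}$. A first difference at depth $k$ gives $|\delta y|\ge5^{-k}/2$, and $1.2\ln5<0.9\ln9$. Thus, for large $i$, all points of $S$ share the past of $x$ down to depth $1.2n$.

Replace $W$ by $W'$ in any subset of the blocks just found. This preserves measure and moves each drive state by less than $\varepsilon$. Different subsets give disjoint copies of $S$ inside $B(x,2\varepsilon)$. By (17),

$$\frac{\mu(S)}{\mu(B(x,\varepsilon))}\le C(x)\,n^2\,2^{-\sqrt n}\to0.$$

The linear test therefore fails at almost every $x$. ∎

Mutual coupling, also considered in Ref. [3], behaves differently. Let the first subsystem have state $x=(\xi,U)$ and the second have state $y$, with $\xi$ as in (18) and

$$U\mapsto\omega_0-y/9,\qquad y\mapsto\omega_0+U/9.$$

On the invariant set, $U+\mathrm iy=(1+\mathrm i)\sum_k(\mathrm i/9)^k\omega_{-k-1}$. If two pasts first differ at depth $k$, the later terms change the leading digit difference in either coordinate by at most $1/4$. Hence

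$$3/5\le(-1)^k\,\delta y/\delta U\le5/3.$$

So $y$ is a Lipschitz function of $x$, and the dimensions agree. Yet for each parity of $k$ and each $\sigma>0$, the neighbors with $|\delta\xi|\le\sigma|\delta U|$ form a fraction bounded away from zero. The coefficient of $\delta U$ in Eq. (1) would have to be both positive and negative, so the test fails everywhere. The unidirectional structure is thus also essential.

In conclusion, we have found when the linear relation between nearest neighbors holds in the GS regime. If the conditional exponents avoid the band of negative drive exponents, it holds almost everywhere exactly when the response adds no dimension. Otherwise it fails almost everywhere by a power law, and an additional selection of neighbors, such as the phase tube, is unavoidable. These statements concern typical points of the invariant measure. They do not give the size of the dimension increase, and they do not decide which alternative holds for the particular Rössler oscillators of Ref. [3]. Within their assumptions, they show that the nearest neighbor test and the comparison of dimensions detect the same property.

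---

[1] S. Boccaletti, J. Kurths, G. Osipov, D. L. Valladares, and C. S. Zhou, Phys. Rep. **366**, 1 (2002).

[2] N. F. Rulkov, M. M. Sushchik, L. S. Tsimring, and H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995).

[3] A. A. Koronovskii, O. I. Moskalenko, and A. E. Hramov, Phys. Rev. E **84**, 037201 (2011), arXiv:1302.4066. For discrete maps, see arXiv:1302.4052.

[4] K. Pyragas, Phys. Rev. E **54**, R4508 (1996).

[5] B. R. Hunt, E. Ott, and J. A. Yorke, Phys. Rev. E **55**, 4029 (1997).

[6] J. Stark, Physica D **109**, 163 (1997); Ergod. Theory Dyn. Syst. **19**, 155 (1999).

[7] J. L. Kaplan, J. Mallet-Paret, and J. A. Yorke, Ergod. Theory Dyn. Syst. **4**, 261 (1984).

[8] D. Hadjiloucas, M. Nicol, and C. Walkden, Ergod. Theory Dyn. Syst. **22**, 469 (2002).

[9] L. J. Díaz, K. Gelfert, M. Gröger, and T. Jäger, Trans. Amer. Math. Soc. **371**, 8535 (2019).

[10] M. Gröger and B. R. Hunt, arXiv:1303.0030.

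[11] D. Xu and J. Zhang, arXiv:2411.19665; A. Eskin, R. Potrie, and Z. Zhang, arXiv:2302.12981.

[12] L. Barreira and Ya. Pesin, *Nonuniform Hyperbolicity* (Cambridge University Press, 2007); C. Pugh and M. Shub, Trans. Amer. Math. Soc. **312**, 1 (1989).

[13] F. Ledrappier and L.-S. Young, Ann. Math. **122**, 509 and 540 (1985); F. Ledrappier and J.-M. Strelcyn, Ergod. Theory Dyn. Syst. **2**, 203 (1982).

[14] W. Tucker, Found. Comput. Math. **2**, 53 (2002); M. Benedicks and L.-S. Young, Invent. Math. **112**, 541 (1993).

[15] Z. Lian and K. Lu, Mem. Amer. Math. Soc. **206**, no. 967 (2010); A. Blumenthal and L.-S. Young, Invent. Math. **207**, 833 (2017).

[16] F. Ledrappier and J.-S. Xie, Ergod. Theory Dyn. Syst. **31**, 1229 (2011).

[17] L. Barreira and B. Saussol, Commun. Math. Phys. **219**, 443 (2001).

[18] H. Federer, *Geometric Measure Theory* (Springer, 1969), §3.1.14.

[19] M. Hochman, Ann. Math. **180**, 773 (2014).
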